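# The Tutte polynomial of the homogenized Linial arrangement and of Ferrers graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lazar and Wachs expressed the characteristic polynomial of the homogenized Linial arrangement, and of every Ferrers graph, as a cycle enumerator of D-permutations. We extend their theorem to the whole Tutte polynomial, in type A and for all Dowling analogues. We then determine exactly where in the Tutte plane Ferrers graphs admit efficient evaluation. Evaluation at an algebraic point $(x,y)$ takes polynomial time if $y$ is zero or a root of unity, or if $(x-1)(y-1)$ is a positive integer. At every other algebraic point it is #P-hard.

## 1. Introduction

### Known results

Hetyei's homogenized Linial arrangement [H] is
$$\mathcal H_{2n-1}=\{x_i-x_j=y_i:\ 1\le i<j\le n+1\}.$$
For a finite set $V\subset\mathbb Z_{>0}$, let $\Gamma_V$ be the graph joining each odd element of $V$ to every larger even element. Up to isolated vertices, these are exactly the *Ferrers graphs* of [EvW]; see [L]. The substitution $\xi_{2i-1}=x_i-y_i$, $\xi_{2j-2}=x_j$ identifies $\mathcal H_{2n-1}$ with the graphic arrangement of $\Gamma_{[2n]}$, up to an unused coordinate.

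A permutation $\sigma$ of $V$ is a *D-permutation* if $\sigma(i)\ge i$ for odd $i$ and $\sigma(i)\le i$ for even $i$. Write $\mathcal D_V$ for the set of these. A *D-cycle* is a D-permutation with one cycle.

The main theorem of Lazar and Wachs [LW] says that, in the bond lattice of $\Gamma_V$,
$$|\mu(\hat0,\pi)|=\#\{\sigma\in\mathcal D_V:\ \sigma\text{ has cycle partition }\pi\}.\tag{1}$$
Writing $(t)_j$ for the falling factorial, they deduce
$$\sum_{n\ge1}\chi_{\mathcal L(\mathcal H_{2n-1})}(t)\,u^n=\sum_{j\ge1}\frac{(t-1)_{j-1}(t-1)_j\,u^j}{\prod_{i=1}^j(1-i(t-i)u)}.\tag{2}$$

These results have been extended to Dowling arrangements [LW2], to other Ferrers shapes [L], and to certain homogenized graphical Shi arrangements [PSS]. These extensions concern Möbius functions and characteristic polynomials, which correspond to the line $y=0$ of the Tutte polynomial $T(x,y)$.

Off that line, Ehrenborg and van Willigenburg counted the spanning trees of a Ferrers graph and asked for an expression for its Tutte polynomial [EvW, §6]. Dukes, Selig, Smith and Steingrímsson [DSSS] classified its recurrent sandpile configurations by decorated permutations, which concerns the line $x=1$.

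Evaluating $T$ is #P-hard at almost all points for general graphs [JVW] and for bipartite graphs [VW]. For graphs of bounded clique-width, which include Ferrers graphs, Giménez, Hliněný and Noy [GHN] gave a subexponential algorithm. I know of no earlier hardness result for $T$ on such a class.

### New results

Throughout, put
$$t=(x-1)(y-1),\qquad [h]=1+y+\dots+y^{h-1}.$$
Let $o(\cdot)$ count odd elements, and let $k(\cdot)$ count connected components.

Let $c$ be a D-cycle of length at least 2. Write it so that it ends with its maximum, and cut this word just after its minimum. Read the left piece as a cycle $c'$ and the right piece as a cycle $c''$. Both are D-cycles, as shown in Section 2. Define a multiset $H(c)$ recursively by
$$H(c)=\{o(c')\}\uplus H(c')\uplus H(c''),$$
with $H(c)=\emptyset$ for a fixed point. Put
$$W_m(c)=\prod_{h\in H(c)}[mh],\qquad W(\sigma)=\prod_{c\text{ cycle of }\sigma}W_1(c).$$

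For $\omega=e^{2\pi i/m}$, let $\mathcal A_V^m$ be the arrangement in $\mathbb C^V$ consisting of

- the hyperplanes $\xi_i=\omega^l\xi_j$, for edges $i<j$ of $\Gamma_V$ and $0\le l<m$;
- the hyperplanes $\xi_i=0$, for odd $i\in V$.

Under the substitution above, $\mathcal A^m_{[2n-1]}$ is the homogenized Linial–Dowling arrangement of [LW2]. The case $m=2$ is type B.

**Theorem A.**

(a) For every $\pi$ in the bond lattice of $\Gamma_V$, the sum of $W(\sigma)$ over the D-permutations with cycle partition $\pi$ is $\prod_{S\in\pi}T_{\Gamma_S}(1,y)$. Moreover,
$$T_{\Gamma_V}(x,y)=\sum_{\sigma\in\mathcal D_V}(x-1)^{\operatorname{cyc}(\sigma)-k(\Gamma_V)}\,W(\sigma),$$
where $\operatorname{cyc}$ counts cycles. For $V=[2n]$ this is the Tutte polynomial of $\mathcal H_{2n-1}$.

(b) If $\min V$ is odd, then
$$T_{\mathcal A^m_V}(x,y)=\sum_{\sigma\in\mathcal D_V}\ \prod_{c\text{ cycle of }\sigma}\frac{y^{o(c)}W_m(c)+(t-1)m^{|c|-1}W_1(c)}{y-1}.$$

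At $y=0$ every $W(\sigma)$ equals 1, so (a) specializes to (1). Part (a) also gives an expression of the kind requested in [EvW].

For example, the three D-cycles on $[6]$ are $(4,2,1,3,5,6)$, $(2,1,4,3,5,6)$ and $(3,4,2,1,5,6)$. Their weights are $1$, $1$ and $1+y$. Thus $T_{\mathcal H_5}(1,y)=3+y$, which refines the Genocchi number 3.

Formula (2) also makes the characteristic polynomial efficiently computable. Our main result determines exactly how far that property extends.

**Theorem B.** Fix algebraic numbers $x,y$. Evaluating $T_G(x,y)$ on Ferrers graphs $G$ takes polynomial time if

1. $y=0$; or
2. $y$ is a root of unity, including $y=1$; or
3. $(x-1)(y-1)$ is a positive integer.

In every other case it is #P-hard under polynomial-time Turing reductions.

Case 1 follows from [EvW], and case 3 is a standard transfer computation. The contribution is case 2 and, above all, hardness at every remaining point.

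For instance, the spanning forests of a Ferrers graph, counted by $T(2,1)$, can be counted in polynomial time. Counting its connected spanning subgraphs, $T(1,2)$, or its totally cyclic orientations, $T(0,2)$, is #P-complete.

Ferrers graphs have clique-width at most 3: use one label for odd vertices, one for old even vertices and one for the even vertex being added. Hence the algorithm of [GHN] cannot be replaced by a polynomial one unless $\mathrm{FP}=\#\mathrm P$.

The hardness statement concerns the class of all $\Gamma_V$, which is the setting of (1). I do not claim hardness for the single sequence $\mathcal H_{2n-1}$.

## 2. Proof of Theorem A

For a nonempty set $S$, let $\kappa_S(y)=\sum_F(y-1)^{|F|}$, summed over the connected spanning edge sets $F$ of $\Gamma_S$. The next proof uses the classical decomposition of a connected graph by deleting a vertex; compare [GS].

**Lemma 1.** $\displaystyle \kappa_S(y)=\sum_{c}\prod_{h\in H(c)}(y^h-1)$, summed over the D-cycles $c$ on $S$.

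*Proof.* Both sides are 1 if $|S|=1$. Otherwise put $s=\min S$ and $r=\max S$. If $s$ is even or $r$ is odd, that element is isolated in $\Gamma_S$ and fixed by every D-permutation, so both sides vanish. Assume therefore that $s$ is odd and $r$ is even.

Given a connected $F$, delete $r$. Let $S'$ be the component containing $s$, and let $S''=S\setminus S'$. The restrictions of $F$ to $S'$ and to $S''$ are connected. The remaining edges form a nonempty subset of the $o(S')$ edges from $r$ to $S'$. This decomposition is reversible, so
$$\kappa_S=\sum_{\substack{S=S'\sqcup S''\\ s\in S',\ r\in S''}}(y^{o(S')}-1)\,\kappa_{S'}\kappa_{S''}.\tag{3}$$

Cutting a cycle $c$ into $c'$ and $c''$ exchanges the values $c(s)$ and $c(r)$. This exchange is a bijection from cycles on $S$ to permutations with exactly two cycles, one containing $s$ and the other $r$. The conditions $\sigma(s)\ge s$ and $\sigma(r)\le r$ hold for every permutation of $S$. Hence the exchange preserves the D-property in both directions. The right side of the lemma therefore also satisfies (3), and induction finishes the proof. ∎

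Since $|H(c)|=|c|-1$, Lemma 1 gives
$$\kappa_S(y^m)=(y-1)^{|S|-1}\sum_cW_m(c).\tag{4}$$

**Part (a).** By definition,
$$T_{\Gamma_V}(x,y)=\sum_{F\subseteq E(\Gamma_V)}(x-1)^{k(F)-k(\Gamma_V)}(y-1)^{|F|-|V|+k(F)}.$$
In particular, $T_{\Gamma_S}(1,y)=\kappa_S(y)/(y-1)^{|S|-1}$ when $\Gamma_S$ is connected. Group the sets $F$ by their components and apply (4) with $m=1$. Both assertions follow.

**Part (b).** Since $\min V$ is odd, the arrangement has rank $|V|$. Hence
$$T_{\mathcal A_V^m}=(y-1)^{-|V|}\sum_{F\subseteq\mathcal A_V^m}t^{\dim\bigcap F}(y-1)^{|F|}.$$
Associate to $F$ the spanning subgraph of $\Gamma_V$ whose edges carry at least one hyperplane of $F$. The summand is multiplicative over the components $S$ of this graph. Each component contributes dimension 0 or 1.

The sum of $(y-1)^{|F|}$ over all $F$ on $S$ with connected graph is $y^{o(S)}\kappa_S(y^m)$.

If the dimension is 1, the solution line contains a unique vector with $\xi_{\min S}=1$, and its entries are $m$th roots of unity. Each of the $m^{|S|-1}$ such vectors lies on exactly one hyperplane over each edge, and on no coordinate hyperplane. These $F$ therefore account for $m^{|S|-1}\kappa_S(y)$.

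The total weight of a component $S$ is thus
$$y^{o(S)}\kappa_S(y^m)+(t-1)m^{|S|-1}\kappa_S(y).$$
Divide by $(y-1)^{|S|}$, apply (4), and sum over the set partitions of $V$. ∎

## 3. Transfer formulas and the tractable cases

List $V$ in increasing order, writing $a$ for an odd element and $b$ for an even one. For a word $w$, the graph $\Gamma_w$ then joins each $a$ to every later $b$. The word of $\mathcal H_{2n-1}$ is $(ab)^n$.

For a multigraph $G$, put
$$Z_G(t,y)=\sum_{F\subseteq E(G)}t^{k(F)}(y-1)^{|F|}=t^{k(G)}(y-1)^{|V(G)|-k(G)}\,T_G(x,y).\tag{5}$$
For a positive integer $t$, this is the sum over all $t$-colourings of $y^{\#\text{monochromatic edges}}$. We write $Z_w$ for $Z_{\Gamma_w}$.

Consider the span of the formal monomials $z_0^{t-|\nu|}z_1^{\nu_1}z_2^{\nu_2}\cdots$. Here $\nu$ is a finitely supported sequence of nonnegative integers with sum $|\nu|$. Define
$$E_r=z_{r+1}\frac{\partial}{\partial z_r},\qquad A=\sum_{r\ge0}E_r,\qquad B=\sum_{r\ge0}y^rz_r\frac{\partial}{\partial z_r}.$$
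**Operators act on the right, so products are applied from left to right.** Let $\operatorname{ev}$ set every $z_r$ equal to 1.

**Lemma 2.** $Z_w(t,y)=\operatorname{ev}\big(z_0^t\cdot w(A,B)\big)$.

*Proof.* Both sides are polynomials in $t$, so let $t$ be a positive integer. Colour the letters from left to right. Record a partial colouring by one factor $z_r$ for each colour, where $r$ is the number of $a$'s of that colour so far.

A new $a$ raises $r$ for one colour, which is the action of $A$. A new $b$ whose colour has count $r$ creates $r$ monochromatic edges, which is the action of $B$. ∎

We now prove the positive half of Theorem B. In the first three cases $y\ne1$, and $T$ is recovered from (5). In the first two we keep $t$ as an indeterminate until after dividing by $t^{k(G)}$. All coefficients that occur have polynomial bit length.

**The case $y=0$.** We may identify $z_1,z_2,\dots$. The state is then the number $j$ of colours used on the $a$'s, so there are at most $|w|+1$ states.

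The operator $AB$ moves $j-1$ to $j$ with weight $(t-j+1)(t-j)$, and keeps $j$ with weight $j(t-j)$. Summing over walks gives (2). Thus Lemma 2 extends (2) to all $y$.

**The case where $y$ has finite order $d\ge2$.** Identifying $z_{r+d}$ with $z_r$ is compatible with $A$, $B$ and $\operatorname{ev}$. This leaves at most $(|w|+1)^{d-1}$ states.

For example, $Z_{(ab)^n}(t,-1)$ is the total weight of the $n$-step walks on $\mathbb Z_{\ge0}$ starting at 0, with weights
$$j\to j+1:\ (t-j)(t-2j-2),\qquad j\to j-1:\ j(t-2j+2).$$

**The case $t\in\mathbb Z_{>0}$.** Only ordinary monomials of degree $t$ in $z_0,\dots,z_{|w|}$ occur. There are at most $(|w|+1)^t$ of them.

**The case $y=1$.** We must compute
$$z^{k(\Gamma_w)}T_{\Gamma_w}(1+z,1)=\sum_{\text{spanning forests }F}z^{k(F)}.$$
We use an expansion going back to Liu and Chow [LC].

A tree has one more vertex than it has edges. So we may mark, in each tree, either a vertex with weight $z$ or an edge with weight $-z$. The marked edges form a matching $M$. Deleting them leaves a forest rooted at the marked vertices and the endpoints of $M$. By the matrix-tree theorem for rooted forests, the forest sum is
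$$\sum_M(-z)^{|M|}\det\big((\Delta+zI)[V\setminus V(M)]\big),$$
where $\Delta$ is the Laplacian and brackets denote a principal submatrix.

Expand each determinant along its diagonal entries. This produces principal minors of the negated adjacency matrix, indexed by subwords $S$. If $S$ starts with $b$ or ends with $a$, the minor has a zero row. If $S$ has two equal consecutive letters, it has two equal rows. Otherwise $S$ spells $(ab)^j$, its biadjacency matrix is unitriangular, and the minor is $(-1)^j$. Hence
$$z^{k(\Gamma_w)}T_{\Gamma_w}(1+z,1)=\sum_{M,S}(-z)^{|M|}(-1)^{|S|/2}\prod_{v\notin V(M)\cup S}(z+\deg v),$$
where $M$ is a matching and $S$ is a subword, disjoint from $V(M)$, spelling $(ab)^j$ for some $j\ge0$.

This sum counts walks from $(0,0)$ to $(0,0)$ on states $(i,\varepsilon)$. Here $i$ is the number of matching edges opened but not yet closed, and $\varepsilon$ is the parity of the part of $S$ read so far. The steps are as follows.

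- Any letter $v$ may keep the state, with weight $z+\deg v$.
- An $a$ may raise $i$ by one, or change $\varepsilon$ from 0 to 1, each with weight 1.
- A $b$ may lower $i$ by one with weight $-zi$, or change $\varepsilon$ from 1 to 0 with weight $-1$.

There are $O(|w|)$ states. This completes the positive half of Theorem B.

**Remark.** The arrangements of [PSS, §4] correspond to adding a clique on $\{1,3,\dots,2k-1\}$ to $\Gamma_{[2n]}$. Counting their regions for intermediate clique sizes is left open there. The clique forces the first $k$ steps of the $y=0$ walk to go up. Setting $t=-1$, Zaslavsky's theorem gives, for the region counts $r_{n,k}$,
$$\sum_{n\ge k}r_{n,k}u^n=\sum_{j\ge k}\frac{j!\,(j+1)!\,u^j}{\prod_{i=k}^j(1+i(i+1)u)}\qquad(k\ge1).$$

## 4. Hardness at all other points

Fix algebraic $x,y$ such that $y$ is neither zero nor a root of unity, and $t\notin\mathbb Z_{>0}$. Put $K=\mathbb Q(x,y)$ and $\tau=t-2$. The powers of $y$ are distinct and nonzero.

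In this section, *computable* means computable in polynomial time with an oracle for $T(x,y)$ on Ferrers graphs. Indices and degrees are given in unary. Elements of $K$ are given in binary, in a fixed basis over $\mathbb Q$.

Let $Z'_G$ be the polynomial $Z_G/t$, evaluated at our point. It is defined even if $t=0$. Isolated vertices do not change $T$, so (5) shows that $Z'_w$ is computable for every word $w$.

We reduce from the permanent of a 0–1 matrix, which is #P-hard [V]. The oracle supplies products of $A$ and $B$. We obtain, in turn:

1. products of $1+uA$ and $1+vB$;
2. arbitrary powers of these operators;
3. exponentials of iterated commutators of $B$ with $\log(1+uA)$.

The quadratic term of this logarithm lets two colours interact, and we use that interaction to encode the permanent. Liu and Meng [LM] use transfer-operator simulations of a different kind for perfect matchings in other ordered graph classes.

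### 4.1 Making letters optional

For a set $S$ of positions in a word, let $a(S)$ and $b(S)$ count its letters of each kind. Let $e(S)$ count its induced edges, and write $Z_S$ for $Z$ of the induced graph.

**Lemma 3.** Given $w,i,j$, the following sum over sets of positions of $w$ is computable:
$$R_{ij}(w)=\sum_{S:\ a(S)=i,\ b(S)=j}Z_S(\tau,y).$$

*Proof.* We first compute the polynomial
$$P_w(X,Y)=\sum_{V_1\sqcup V_2\sqcup S}X^{b(V_1)}Y^{a(V_2)}y^{e(V_1)+e(V_2)}Z_S(\tau,y),$$
summed over all distributions of the positions of $w$ into three labelled sets.

For $L,M\ge1$, form a multigraph $G_{L,M}$ by adding two vertices to $\Gamma_w$. Join the first to each $b$ by $L$ parallel edges. Join the second to each $a$ by $M$ parallel edges. Join the two new vertices by $LM$ parallel edges. We claim that
$$(y-1)^{L+M}Z'_{G_{L,M}}=\sum_{p=0}^L\sum_{q=0}^M(-1)^{L-p+M-q}\binom Lp\binom Mq Z'_{a^pba^{L-p}\,w\,b^{M-q}ab^q}.$$

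To see this, consider the word $a^Lb\,w\,ab^M$. The inserted $b$ is the centre of a star with $L$ edges, and the inserted $a$ is the centre of a star with $M$ edges. Keeping any $p$ edges of the first star and any $q$ of the second gives a graph isomorphic to the one on the right. Inclusion–exclusion therefore restricts (5) to edge sets containing both stars. Contracting the stars gives $G_{L,M}$, which proves the claim.

Now split the colourings of $G_{L,M}$ according to whether the two new vertices have different colours. This gives
$$Z'_{G_{L,M}}=(t-1)P_w(y^L,y^M)+y^{LM}Q_w(y^L,y^M),$$
where $Q_w$, like $P_w$, has degree at most $|w|$ in each variable. The identity is polynomial in $t$, so it holds at our point.

Fix $L>|w|$ and interpolate in $Y=y^M$. The terms of degree at most $|w|$ give $(t-1)P_w(y^L,Y)$. Then interpolate in $X=y^L$. Since $t\ne1$, this computes $P_w$.

Apply this to the padded word $a^Nwb^N$. Let $f(N)$ be the coefficient of $X^{b(w)+N-j}Y^{a(w)+N-i}$. It sums over the distributions with exactly $i$ letters $a$ outside $V_2$ and exactly $j$ letters $b$ outside $V_1$.

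Define the *type* of such a distribution by recording:

- where each letter of $w$ is placed;
- how many padding $a$'s lie in $V_1$, and how many in $S$;
- how many padding $b$'s lie in $V_2$, and how many in $S$.

Let $i'$ be the total number of padding $a$'s recorded, and $j'$ the total number of padding $b$'s recorded. The number of distributions of the type is a constant times $(N)_{i'}(N)_{j'}$, for every $N\ge0$.

Every $a$ is adjacent to all padding $b$'s, and every $b$ to all padding $a$'s. So, for a fixed type,
$$e(V_1)+e(V_2)=N\big(a(V_1)+b(V_2)\big)+\text{constant},$$
while $Z_S$ does not depend on $N$. Therefore
$$f(N)=\sum_{d=0}^{i+j}y^{dN}f_d(N),$$
where $f_d$ is a polynomial of degree at most $i+j$ collecting the types with $a(V_1)+b(V_2)=d$.

The values $f(N)$ for $0\le N<(i+j+1)^2$ determine all the $f_d$, by a nonsingular confluent Vandermonde system.

Only types with $i'=j'=0$ contribute to $f_0(0)$. For these, $V_1$ consists of the $b$'s outside $S$, and $V_2$ consists of the $a$'s outside $S$. Hence $f_0(0)=R_{ij}(w)$. ∎

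### 4.2 Arbitrary exponents

For an integer $C\ge1$ and an operator $P$, put
$$\langle P\rangle_C=\operatorname{ev}\big(z_0^{\tau-1}z_C\cdot P\big).$$
Powers of $1+uA$ and $1+vB$ are defined by binomial series in the formal variables $u,v$.

**Lemma 4.** Given $C,i,j$ and $\alpha_1,\beta_1,\dots,\alpha_\ell,\beta_\ell\in K$, the coefficient
$$[u^iv^j]\Big\langle\prod_{l=1}^{\ell}(1+uA)^{\alpha_l}(1+vB)^{\beta_l}\Big\rangle_C$$
is computable.

*Proof.* First use the starting monomial $z_0^\tau$ in place of $z_0^{\tau-1}z_C$. By Lemma 2, the coefficient is then
$$\Phi(\alpha,\beta)=\sum_{\substack{i_1+\dots+i_\ell=i\\ j_1+\dots+j_\ell=j}}Z_{a^{i_1}b^{j_1}\cdots a^{i_\ell}b^{j_\ell}}(\tau,y)\prod_l\binom{\alpha_l}{i_l}\binom{\beta_l}{j_l}.$$
This is a polynomial of degree at most $k=i+j$, with at most $(2\ell)^k$ displayed summands. At nonnegative integer arguments it equals $R_{ij}(a^{\alpha_1}b^{\beta_1}\cdots a^{\alpha_\ell}b^{\beta_\ell})$.

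Choose a positive integer $d$ such that $d\tau$ and $dy$ are algebraic integers. In an integral basis of $K$, the coordinates of $k!\,d^{k^2+k}\Phi$ are polynomials with integer coefficients. The displayed sum gives a polynomial bound on the bit length of their values at any integer input.

Modulo a prime $p$, these values are unchanged when the arguments are replaced by their residues in $\{0,\dots,p-1\}$. At those residues, Lemma 3 applies to a word of length less than $2\ell p$. Chinese remaindering over polynomially many of the smallest primes therefore computes $\Phi$ at any integer point.

Next write $K=\mathbb Q(\theta)$. A point with coordinates in $K$ has the form $\mathbf f(\theta)/h$, where $h$ is a positive integer and $\mathbf f$ is a vector of integer polynomials of degree less than $[K:\mathbb Q]$. Interpolate the bivariate polynomial $\Phi(Y\mathbf f(X))$ from integer points, and evaluate it at $(\theta,1/h)$.

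It remains to change the starting monomial. Put $B_0=B$ and $B_{s+1}=AB_s-B_sA$. Each $B_s$ is a derivation, and induction gives $z_r\cdot B_s=(y-1)^sy^rz_{r+s}$. Thus
$$z_0^\tau\cdot B_C=\tau(y-1)^C z_0^{\tau-1}z_C,$$
and the scalar is nonzero. Adding the identity to an operator does not change its commutators, so
$$u^Cv\,B_C=\sum_{s=0}^C(-1)^{C-s}\binom Cs(1+uA)^s(1+vB)(1+uA)^{C-s}.$$
Prefix the given product by this sum and extract $[u^{i+C}v^{j+1}]$. ∎

### 4.3 Exponentials of commutators

Put $\Lambda=\log(1+uA)$ and $\delta(P)=PB-BP$. The next proof is an exact form of the Lie–Trotter product formula.

**Lemma 5.** Given $C$, $i$ and polynomials $p_1,\dots,p_\ell$ over $K$, the coefficient
$$[u^i]\Big\langle\prod_{l=1}^\ell\exp\big(p_l(\delta)\Lambda\big)\Big\rangle_C$$
is computable.

*Proof.* Let $D$ bound the degrees of the $p_l$. Put
$$\Theta(P)=(1+vB)^{-1}P(1+vB),\qquad \delta_v=(\Theta-1)/v.$$
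The map $\delta_v$ preserves power series in $v$ and reduces to $\delta$ at $v=0$. Write
$$p_l(\delta_v)=\sum_{k=0}^Dc_{lk}\Theta^k,$$
where each $c_{lk}$ is a polynomial in $1/v$ of degree at most $D$.

For a positive integer $N$, define
$$g_N=\prod_{l=1}^\ell\left(\prod_{k=0}^D(1+vB)^{-k}(1+uA)^{c_{lk}/N}(1+vB)^k\right)^{N},$$
and put $\gamma_N=[u^iv^0]\langle g_N\rangle_C$.

We first show that $\gamma_N$ is computable for $N\le i+1$. Treat the exponents of $1+uA$ as independent variables. The coefficient in Lemma 4 has degree at most $i$ in them. After substituting $c_{lk}/N$, it is a polynomial in $1/v$ of degree at most $iD$, which we find by interpolation. Only the coefficients with $0\le j\le iD$ contribute to $\gamma_N$, so $\gamma_N$ is computable.

The innermost factor of $g_N$ equals $\exp(c_{lk}\Theta^k\Lambda/N)$, and $\Lambda$ is divisible by $u$. The logarithm of the product over $k$ therefore has the form
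$$N^{-1}p_l(\delta_v)\Lambda+\sum_{s\ge2}N^{-s}\Omega_{ls},$$
where $\Omega_{ls}$ is independent of $N$ and divisible by $u^s$. Hence
$$g_N=\prod_l\exp\Big(p_l(\delta_v)\Lambda+\sum_{s\ge2}N^{1-s}\Omega_{ls}\Big).$$

It follows that $\gamma_N$ is a polynomial in $1/N$ of degree at most $i$. Its constant term is
$$[u^iv^0]\Big\langle\prod_l\exp\big(p_l(\delta_v)\Lambda\big)\Big\rangle_C,$$
which is the required coefficient. Interpolate from $N=1,\dots,i+1$. ∎

The map $\delta$ is a derivation of the operator algebra, and $\delta(E_r)=(y-1)y^rE_r$. Consequently, for any polynomial $p$,
$$p(\delta)\Lambda=\sum_{k\ge1}\frac{(-1)^{k-1}u^k}{k}\sum_{r_1,\dots,r_k}p\big((y-1)(y^{r_1}+\dots+y^{r_k})\big)E_{r_1}\cdots E_{r_k}.\tag{6}$$

### 4.4 Encoding the permanent

Let $Q=(q_{ij})$ be an $n\times n$ matrix with entries in $\{0,1\}$. Put $\ell=n^2+2n$, and define a list of operators $F_1,\dots,F_\ell$ as follows.

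- First, for $j=n,n-1,\dots,1$, append $E_0,E_1,\dots,E_{2j-1}$.
- Then, for $i=1,\dots,n$, append $\sum_jq_{ij}E_{2j}$.

The first group sends $z_0^{\tau-1}$ to $(\tau-1)_n\,z_0^{\tau-1-n}z_2z_4\cdots z_{2n}$. In the second group, each $E_{2j}$ can act at most once. Therefore
$$\operatorname{ev}\big(z_0^{\tau-1}\cdot F_1\cdots F_\ell\big)=(t-3)_n\operatorname{per}Q.\tag{7}$$
The factor $(t-3)_n$ is nonzero because $t\notin\mathbb Z_{>0}$. Write $F_l=\sum_rf_l(r)E_r$, so that $f_l(r)=0$ for $r>2n$.

The extra factor $z_C$ will serve as a clock that advances once with each $F_l$.

**Choosing $C$.** Put $I=\{0,\dots,2\ell\}$ and $J=C+I$. We choose $C\ge2\ell+2$ such that, for all $c\in J$, $r\in I$ and $s,s'\in I\cup J$,
$$y^c+y^r\ne y^s,\qquad\text{and}\qquad y^c+y^r\ne y^s+y^{s'}\ \text{ unless }\{s,s'\}=\{c,r\}.\tag{8}$$

There are $O(\ell^4)$ forbidden equations. Each has the form $y^C\eta=\eta'$, with $\eta,\eta'$ independent of $C$. We check that $(\eta,\eta')\ne(0,0)$.

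- If the right side has no index in $J$, then $\eta\ne0$.
- If it has no index in $I$, then $\eta'\ne0$.
- If it has one index in each, then $\eta=\eta'=0$ would force $\{s,s'\}=\{c,r\}$.

Each equation therefore excludes at most one value of $C$. A search finds a suitable $C=O(\ell^4)$ in polynomial time.

**Choosing the polynomials.** By (8) and Lagrange interpolation, we can construct polynomials $p_l$ with
$$p_l\big((y-1)(y^{C+l-1}+y^r)\big)=-f_l(r)\qquad(r\in I),$$
which vanish at all other points $(y-1)y^s$ and $(y-1)(y^s+y^{s'})$ with $s,s'\in I\cup J$. Their degrees and bit lengths are polynomial in $n$.

**Extracting the permanent.** Consider
$$U=[\lambda^\ell u^{2\ell}]\Big\langle\prod_{l=1}^\ell\exp\big(\lambda\,p_l(\delta)\Lambda\big)\Big\rangle_C.$$
The coefficient of $u^{2\ell}$ has degree at most $2\ell$ in $\lambda$. So $U$ is computable by Lemma 5 and interpolation.

By (6), each term contributing to $U$ applies exactly $2\ell$ operators $E_r$ to $z_0^{\tau-1}z_C$. Every intermediate monomial is a single factor $z_c$, with $c\in J$, times a monomial in the variables indexed by $I$. We may therefore discard all $E_r$ with $r\notin I\cup J$.

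After this, the choice of $p_l$ kills the linear term of (6). The operator $E_{C+l-1}$ commutes with every $E_r$ for $r\in I$, so (6) becomes
$$p_l(\delta)\Lambda=u^2G_l+O(u^3),\qquad\text{where } G_l=E_{C+l-1}F_l.$$
Each factor $\lambda$ now carries at least $u^2$. Hence
$$U=[\lambda^\ell]\Big\langle\prod_{l=1}^\ell\exp(\lambda G_l)\Big\rangle_C.$$

Since there is only one factor indexed by $J$, the operator $G_l^2$ kills every monomial that occurs. The only surviving term is $G_1\cdots G_\ell$. It moves $z_C$ to $z_{C+\ell}$ and applies $F_1\cdots F_\ell$ to $z_0^{\tau-1}$. By (7),
$$U=(t-3)_n\operatorname{per}Q.$$
Thus the permanent is computable in polynomial time from the oracle. This completes the proof of Theorem B. ∎

## References

- **[DSSS]** M. Dukes, T. Selig, J. P. Smith, E. Steingrímsson, *The Abelian sandpile model on Ferrers graphs – A classification of recurrent configurations*, arXiv:1809.07728.
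- **[EvW]** R. Ehrenborg, S. van Willigenburg, *Enumerative properties of Ferrers graphs*, Discrete Comput. Geom. 32 (2004), 481–492.
- **[GHN]** O. Giménez, P. Hliněný, M. Noy, *Computing the Tutte polynomial on graphs of bounded clique-width*, SIAM J. Discrete Math. 20 (2006).
- **[GS]** I. Gessel, B. Sagan, *The Tutte polynomial of a graph, depth-first search, and simplicial complex partitions*, Electron. J. Combin. 3(2) (1996), R9.
- **[H]** G. Hetyei, *Alternation acyclic tournaments*, European J. Combin. 81 (2019).
- **[JVW]** F. Jaeger, D. Vertigan, D. Welsh, *On the computational complexity of the Jones and Tutte polynomials*, Math. Proc. Cambridge Philos. Soc. 108 (1990), 35–53.
- **[L]** A. Lazar, *Ferrers graphs, D-permutations, and surjective staircases*, arXiv:2110.14358.
- **[LC]** C. J. Liu, Y. Chow, *Enumeration of forests in a graph*, Proc. Amer. Math. Soc. 83 (1981).
- **[LM]** C. Liu, B. Meng, *Hidden circuits and exact counting in ordered graphs*, arXiv:2609.18132.
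- **[LW]** A. Lazar, M. L. Wachs, *The homogenized Linial arrangement and Genocchi numbers*, arXiv:1910.07651.
- **[LW2]** A. Lazar, M. L. Wachs, *On the homogenized Linial arrangement: intersection lattice and Genocchi numbers*, arXiv:1811.06882.
- **[PSS]** S. Poddar, R. Sawant, U. Shankar, *Homogenized graphical Shi arrangements and deformed Dumont permutations*, arXiv:2603.14508.
- **[V]** L. Valiant, *The complexity of computing the permanent*, Theoret. Comput. Sci. 8 (1979), 189–201.
- **[VW]** D. Vertigan, D. Welsh, *The computational complexity of the Tutte plane: the bipartite case*, Combin. Probab. Comput. 1 (1992).
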